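# Intermediate-Time Relaxation of Diluted Magnets in the Griffiths Phase

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study Glauber dynamics of the site-diluted Ising model on the square lattice. Below the percolation threshold, we prove upper and lower bounds on the averaged magnetization $M(t)$ that hold uniformly in time, and in temperature at or below the Curie point of the pure magnet. At that point, $M(t)$ lies between two stretched exponentials. Below it, the stretched exponential bounds persist up to times that are a power of the pure correlation length $\xi$. After that, $-\log M(t)$ is of the exact order $\xi^2(\log t)^2$. Near the pure Curie point, the same holds at every density, up to a logarithmic factor. The main step is a bound on the relaxation time of an arbitrary set of $n$ spins in arbitrary fields.

## 1. Introduction

Take a ferromagnet and replace some of its atoms, at random, by inert ones. The Curie temperature falls, but rare large regions remain free of vacancies. At and below the Curie temperature $T_G$ of the pure material, these regions relax slowly, even when the sample as a whole is paramagnetic. The part of the paramagnetic region below $T_G$ is the Griffiths phase.

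Dhar's review [1] explains why the magnetization in this phase should decay as $\exp[-K(\log t)^{d/(d-1)}]$. The argument, and a rigorous lower bound, are in [2]. The review also points out that experiments and simulations [3] favour a stretched exponential, and it asks for a treatment that covers intermediate times. From finite-size scaling, Bray [4] predicted a stretched exponential exactly at $T_G$.

The strongest rigorous results that I know are those of Cesi, Maes and Martinelli [5] and of Alexander et al. [6]. They establish the long-time law in a part of the Griffiths phase that includes percolating densities. In these results the temperature is fixed and $t\to\infty$. They do not give the behaviour at $T_G$, the dependence of $K$ on temperature, or the time at which the asymptotic law sets in.

This article addresses these three questions in two dimensions. Section 2 states the results. Sections 3 and 4 show that no cluster of a given size can be too slow. Section 5 shows that compact clusters are slow enough, and Section 6 treats percolating densities.

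## 2. Relaxation in the Griffiths Phase

Consider a finite set $V\subset\mathbb Z^2$, with nearest-neighbour Ising measure

$$\mu(\sigma)\propto\exp\Big(\beta\sum_{\langle xy\rangle\subset V}\sigma_x\sigma_y+\sum_{x\in V}h_x\sigma_x\Big).$$

Let $\Pi_x$ be the conditional expectation given all spins except $\sigma_x$. The heat-bath dynamics has generator $\sum_x(\Pi_x-1)$, semigroup $P_t$, and Dirichlet form $\mathcal E(f)=\sum_x\|(1-\Pi_x)f\|^2$. Norms and inner products are those of $L^2(\mu)$. The spectral gap is $\gamma=\inf\mathcal E(f)/\mathrm{Var}f$. We write

$$\tau(V)=\sup_{h\in\mathbb R^V}1/\gamma,\qquad \tau_\beta(n)=\max_{|V|\le n}\tau(V).$$

Now occupy each site independently with probability $p\in(0,1)$. Run the zero-field dynamics on the occupied set $\eta$, and define

$$M(t)=\mathbb E\,[P_t\sigma_0(+)],\qquad \Gamma(t)=\mathbb E\,\langle\sigma_0,P_t\sigma_0\rangle .$$

Here $+$ is the all-up state, and a vacant origin contributes zero. On an infinite cluster, the equilibrium average is taken in the plus state. The dynamics preserves the order of configurations, so $0\le\Gamma(t)\le M(t)$.

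Let $\beta_c=1/T_G$ be the pure critical point. Put $\xi=1/(\beta-\beta_c)$, with $\xi=\infty$ for $\beta\le\beta_c$. Just below $T_G$, this is comparable to the pure correlation length. The letters $c,C$ denote positive constants that may change from line to line. They never depend on $\beta$, $t$ or $n$.

**Result 1.** *There is a universal $a>0$ with the following property. Put*

$$F=\min\{t^a,\ \xi^2(\log t)^2\}.$$

*For each $p$ below the percolation threshold $p_c$, all $\beta\ge\beta_c$ and all $t\ge2$,*

$$c\,\exp\big[-C\min\{t^{1/2},\ \xi^2(\log t)^2\}\big]\ \le\ \Gamma(t)\ \le\ M(t)\ \le\ C e^{-cF}. \tag{1}$$

*The constants depend only on $p$.*

Thus for $t\le\xi^{2/a}$, and for all $t$ at $T_G$, the decay lies between $e^{-C\sqrt t}$ and $e^{-ct^a}$, up to constant factors. For $t\ge\xi^{3/a}$, both exponents in (1) are of order $\xi^2(\log t)^2$. So the amplitude $K$ is of order $(\beta-\beta_c)^{-2}$ at every temperature below $T_G$. The lower bound also shows that, for large $\xi$, the asymptotic law with this amplitude cannot hold before $t\sim\xi^4$.

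Write $\Lambda_k=\{-k,\dots,k\}^2$ and $\partial\Lambda_k=\Lambda_k\setminus\Lambda_{k-1}$. Let $m_k$ be the equilibrium magnetization at the origin in $\eta\cap\Lambda_k$, with the spins on $\partial\Lambda_k$ frozen up.

**Result 2.** *The lower bound in (1) holds for every $p\in(0,1)$. Suppose also that, at some $\beta_1\ge\beta_c$,*

$$\mathbb E\,m_k\le Ce^{-ck}\quad\text{for all }k\ge1. \tag{2}$$

*Then for all $\beta\in[\beta_c,\beta_1]$ and $t\ge2$, with constants depending on $p$ and $\beta_1$,*

$$M(t)\le C\exp[-cF/\log(2+F)]. \tag{3}$$

*Condition (2) holds whenever $\sqrt p\,\tanh\beta_1<\tanh\beta_c$.*

In particular, the decay at $T_G$ lies between two stretched exponentials for every dilution, however weak.

Both upper bounds rest on the following estimate, which involves no randomness.

**Result 3.** *There are universal constants $C,\kappa$ such that, for all $\beta\ge0$ and $n\ge1$,*

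$$\tau_\beta(n)\le Cn^\kappa\exp(C\sqrt n/\xi). \tag{4}$$

Lubetzky and Sly [7] proved a polynomial bound at $\beta_c$ for boxes with arbitrary boundary conditions. Bounds of the form $\exp(C\beta\sqrt n)$ are classical [8]. Eq. (4) joins the two, and allows any shape and any fields.

We use the Fortuin–Kasteleyn (FK) representation, in which spins are obtained by giving independent random signs to the clusters of open edges. Its standard properties are in [9]. These are the FKG inequality, duality, and monotonicity in $\beta$, in the graph and in the boundary condition. We need three further inputs.

**(a) Crossing estimates** ([10], Theorem 1.3). Consider rectangles of size $r$ and bounded aspect ratio, with $|\beta-\beta_c|\le1/r$. Their FK crossing probabilities are bounded away from $0$ and $1$, uniformly in the boundary condition. Applying this to four rectangles, and using FKG, gives a universal $c_0>0$ such that

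$$\phi^{\rm wired}_{\Lambda_{4r}}(\Lambda_{2r}\not\leftrightarrow\partial\Lambda_{4r})\ge c_0\qquad\text{for integers }1\le r\le\xi. \tag{5}$$

**(b) The Ding–Song–Sun inequality** ([11], Theorem 1.1). In any finite Ising ferromagnet, freeze a set $B$ of spins all up or all down. The resulting difference in the magnetization of another spin is largest when all external fields vanish. This inequality was applied to dynamics, in a different way, in [12].

**(c) Decay in the pure model.** For $\beta'<\beta_c$, define the dual coupling $\beta''$ by $e^{-2\beta''}=\tanh\beta'$. Then

$$\langle\sigma_0\rangle^+_{\Lambda_k,\beta'}\le8k\,e^{-2k(\beta''-\beta')}. \tag{6}$$

Indeed, the Simon–Lieb inequality [13] bounds the left side by $\sum_{y\in\partial\Lambda_k}\langle\sigma_0\sigma_y\rangle$. By reflection and Griffiths' inequality, $\langle\sigma_0\sigma_y\rangle^2\le\langle\sigma_0\sigma_{(2k,0)}\rangle$. The axial correlation is supermultiplicative, and its exact decay rate is $2(\beta''-\beta')$ [14].

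## 3. Crossing Probabilities in Sparse Regions

A set of $n$ sites can extend over a distance much larger than $\sqrt n$. To cut it cheaply, we need to know that its sparse parts transmit little correlation.

Let $W\subset\mathbb Z^2$. Consider the FK measure on the graph induced by $W\cap(z+\Lambda_{5r})$, with the sites on $z+\partial\Lambda_{5r}$ wired together. Let $X_r(W,z)$ be the probability that an open path joins $z+\Lambda_r$ to $z+\partial\Lambda_{5r}$.

By monotonicity, $X_r(W,z)$ bounds the probability of this event for the FK measure on any finite subset of $W$, provided that no site of $z+\Lambda_{5r-1}$ is wired. We call this the *comparison property*.

We claim that the crossing probability is at most a constant times the density of $W$. Precisely, with $w=|W\cap(z+\Lambda_{5r})|$ and $1\le r\le\xi$,

$$X_r(W,z)\le\min\Big\{1-c_0,\ \frac{w}{c_0r^2}\Big\}. \tag{7}$$

The reason is that translates of a sparse set overlap little. If each translate were likely to be crossed, the full lattice would be crossed almost certainly, contradicting (5).

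To prove this, take $z=0$ and write $X=X_r(W,0)$. For $v\in\Lambda_r$, let $G_v$ be the wired graph above, translated by $v$. Let $G_*$ be the full box $\Lambda_{4r}$ with wired boundary.

Order the edges of $\Lambda_{6r}$, and attach independent uniform variables $U_e\in[0,1]$ to them. Sample the FK configuration on each graph by going through its edges in order. Open $e$ when $U_e$ is at most the conditional probability that $e$ is open, given the earlier edges of that graph. This produces configurations $\omega_v$ and $\omega_*$, and $\omega_v$ depends only on the $U_e$ with $e\in G_v$.

We have $\omega_v\le\omega_*$ on common edges, by induction on the order. To see this, note that the conditional probability for $G_v$ is an average over boundary conditions on $\Lambda_{4r}$. In each term, the edges missing from $G_v$ are closed, and the earlier edges are no more open than in $\omega_*$. Each term is therefore at most the conditional probability for $G_*$.

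Let $f_v$ indicate the translated crossing event in $\omega_v$. Put $N=|\Lambda_r|$ and $g=N^{-1}\sum_vf_v$, so that $g$ has mean $X$. If some $f_v=1$, then $\omega_*$ joins $\Lambda_{2r}$ to $\partial\Lambda_{4r}$. By (5), $g=0$ with probability at least $c_0$. Hence

$$X\le1-c_0,\qquad \mathrm{Var}\,g\ge c_0X^2.$$

For an upper bound on the variance, use Hoeffding's orthogonal decomposition [15],

$$f_v-X=\sum_{I\ne\emptyset}f_{v,I},$$

where $I$ ranges over sets of edges. The component $f_{v,I}$ vanishes unless $I\subset G_v$. A given site belongs to at most $w$ of the graphs $G_v$, so for each $I$ at most $w$ components are nonzero. By the Cauchy–Schwarz inequality,

$$\mathrm{Var}\,g\le\frac{w}{N^2}\sum_v\sum_{I\ne\emptyset}\mathbb E f_{v,I}^2=\frac wN X(1-X).$$

Comparing the two bounds, and using $N\ge r^2$, gives (7). Since $-\log(1-X)\le X/(1-X)$, it follows that

$$1-X_r(W,z)\ge\exp[-w/(c_0^2r^2)]. \tag{8}$$

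## 4. The Slowest Cluster of a Given Size

We prove (4) by cutting $V$ repeatedly into two overlapping blocks, as in [7, 8]. There are two things to control: the fields, and the position of the cut.

Consider disjoint nonempty sets $A,B\subset V$. Let $Z(s,s')$ be the partition function with $\sigma_A=s$ and $\sigma_B=s'$. Let $q$ be the value of $Z(+,-)/Z(+,+)$ *in zero field*. In the FK measure on $V$ with $A\cup B$ wired, $q$ is the probability that no open path joins $A$ to $B$. We claim that

$$\tau(V)\le2q^{-2}\max\{\tau(V\setminus A),\ \tau(V\setminus B)\}. \tag{9}$$

Fix arbitrary fields, and put

$$H(s,s')=\log\frac{Z(s,s')\,Z(-,-)}{Z(s,-)\,Z(-,s')}.$$

Marginals of a ferromagnetic measure satisfy the FKG lattice condition. So $H$ increases in both arguments, and $0\le H\le\Delta:=H(+,+)$.

Contract $A$ to a single spin. Its log-odds for $\sigma_B=+$ and for $\sigma_B=-$ differ by $\Delta$. Add a field on this spin so that they become $\pm\Delta/2$. Its two magnetizations then differ by $2\tanh(\Delta/4)$. In zero field, the difference is $2\tanh(\frac12\log q^{-1})$. Input (b) therefore gives $e^{-\Delta}\ge q^2$.

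The joint law of $(\sigma_A,\sigma_B)$ has the form $u(s)u'(s')e^{H(s,s')}$. Hence the conditional law of $\sigma_B$ given $\sigma_A$ is at least $q^2$ times a fixed probability measure. The same is true with $A$ and $B$ exchanged.

Let $E_A$ and $E_B$ denote conditional expectation given $\sigma_A$ and $\sigma_B$. Each reduces the oscillation of a function of the other set of spins by a factor $1-q^2$. The maximal correlation $\rho$ between $\sigma_A$ and $\sigma_B$ thus satisfies $\rho\le1-q^2$, since $\rho^2$ is an eigenvalue of $E_AE_B$ on functions of $\sigma_A$ with mean zero.

For $f$ of mean zero, put $S=\|E_Af\|^2+\|E_Bf\|^2$. Then

$$S\le\|f\|\,\|E_Af+E_Bf\|\le\|f\|\sqrt{(1+\rho)S},$$

so $S\le(1+\rho)\|f\|^2$. Consequently,

$$q^2\|f\|^2\le\|f-E_Af\|^2+\|f-E_Bf\|^2.$$

Conditioning on $\sigma_A$ merely changes the fields on $V\setminus A$. So the first term on the right is at most $\tau(V\setminus A)\mathcal E(f)$. The second is bounded in the same way, and (9) follows.

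We next choose the cut. Let $|V|=n$, and let $r$ be an integer with $1\le r\le\sqrt n/16$. We claim that there are a direction $i$ and an integer $b$ such that

$$A=\{x\in V:x_i\le b-5r\},\qquad B=\{x\in V:x_i\ge b+5r\}$$

satisfy

$$|A|,\ |B|\ge n/8,\qquad |\{x\in V:|x_i-b|\le5r\}|\le32r\sqrt n. \tag{10}$$

In each direction, let $l_i$ be the largest integer with at most $n/8$ sites of $V$ in $\{x_i<l_i\}$. Let $l_i'$ be the smallest integer with at most $n/8$ sites in $\{x_i>l_i'\}$. The rectangle $[l_1,l_1']\times[l_2,l_2']$ contains at least $n/2$ sites. So one of its sides contains $D\ge\sqrt{n/2}\ge11r$ integers.

This side contains at least $D/(22r)$ disjoint intervals of $10r+1$ integers. One of the corresponding strips holds at most $22rn/D\le32r\sqrt n$ sites of $V$. For this strip, $A$ contains all the sites with $x_i\le l_i$, and $B$ contains all those with $x_i\ge l_i'$. This proves (10).

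Suppose now that $n\ge256$ and $\xi\ge1$. Take $r=\lfloor\min\{\xi,\sqrt n/16\}\rfloor$, and place points $z_j$ at spacing $2r$ along the central line of the strip. Every path from $A$ to $B$ joins some $z_j+\Lambda_r$ to $z_j+\partial\Lambda_{5r}$. Each site lies in at most six of the boxes $z_j+\Lambda_{5r}$. By FKG, the comparison property, (8) and (10),

$$q\ge\prod_j\big(1-X_r(V,z_j)\big)\ge e^{-C\sqrt n/r}\ge c\,e^{-C\sqrt n/\xi}. \tag{11}$$

If $\xi<1$, take $r=1$. At most $32\sqrt n$ edges leave $B$, so $q\ge e^{-64\beta\sqrt n}$. In this case $\beta\le2/\xi$, so the final bound in (11) holds again.

For fewer than $256$ sites, comparison with the product measure having the same fields gives $\tau(V)\le e^{C\beta}\le Ce^{C/\xi}$. Combining this with (9), (10) and (11), we get

$$\tau_\beta(n)\le Ce^{C\sqrt n/\xi}\,\tau_\beta(7n/8)\qquad(n\ge256).$$

There are $O(\log n)$ steps in the iteration, and the terms $\sqrt n/\xi$ form a geometric series. This proves Result 3.

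The upper bound in (1) follows quickly. Let $\tau^0(n)\le\tau_\beta(n)$ be the largest zero-field relaxation time of a connected set of at most $n$ sites. The all-up state is a ground state, so $\mu(+)\ge2^{-|V|}$. On a finite cluster $V$ we therefore have

$$P_t\sigma_0(+)\le\mu(+)^{-1/2}\|P_t\sigma_0\|\le2^{|V|/2}e^{-\gamma t}.$$

For $p<p_c$, the size of the cluster of the origin has an exponential tail [9]. Thus, for every $n\ge1$,

$$M(t)\le Ce^{-cn}+2^{n/2}e^{-t/\tau^0(n)}. \tag{12}$$

Fix $a=1/(4\kappa+128)$. By (4), there is a universal $\delta\in(0,1)$ such that, whenever $\delta F\ge1$,

$$\tau_\beta(\delta F)\le Ct^{a\kappa+1/4}\le C\sqrt t. \tag{13}$$

Take $n=\delta F$ in (12). Since $F\le t^a$ and $a<1/2$, we obtain $M(t)\le Ce^{-cF}$. If $\delta F<1$, this bound is trivial.

## 5. Relaxation of Compact Clusters

Consider any connected set $V$ of $n$ sites, in zero field, with gap $\gamma$. We first show that, for every $p\in(0,1)$,

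$$\Gamma(t)\ge\exp(-Cn-\gamma t). \tag{14}$$

Let $g$ be an eigenfunction belonging to the gap, and let $D>0$ be its largest change under one spin flip. In the monotone coupling, every trajectory lies between those started from all up and all down. So the expected number of disagreements between any two trajectories is at most $\sum_xP_t\sigma_x(+)$. Applying this to the two configurations that attain $D$ gives

$$e^{-\gamma t}D\le D\sum_xP_t\sigma_x(+).$$

It follows that

$$\sum_x\langle\sigma_x,P_t\sigma_x\rangle=\sum_x\|P_{t/2}\sigma_x\|^2\ge2^{-n}\sum_x\big(P_{t/2}\sigma_x(+)\big)^2\ge\frac{e^{-\gamma t}}{n2^n}.$$

Each of the $n$ translates of $V$ containing the origin is the cluster of the origin with probability at least $p^n(1-p)^{4n}$. All other clusters contribute nonnegatively to $\Gamma(t)$. This proves (14).

Now take $V=\Lambda_{4L}$, with $L\ge2$ and $\beta\ge\beta_c$. We will show that

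$$\gamma\le C\min\{L^{-2},\ L^5e^{-L/(2\xi)}\}. \tag{15}$$

Let $A$ and $B$ be the translates of $\Lambda_L$ centred at $(-2L,0)$ and $(2L,0)$. A *cross* in a square is a pair of paths, one joining its left and right sides and the other its top and bottom. Let $f_A$ equal $1$ if $A$ has a cross of up spins, $-1$ if it has a cross of down spins, and $0$ otherwise. Planarity makes the first two cases exclusive. Define $f_B$ similarly.

Both functions are odd and increasing. Given the FK configuration, Harris' inequality for the cluster signs shows that $f_Af_B$ has nonnegative mean. Moreover, $f_Af_B=1$ if open paths cross $A$ and $B$ vertically and cross $[-3L,3L]\times[-L,L]$ horizontally. By input (a) at $\beta_c$, FKG and monotonicity in $\beta$,

$$\|f_A\|^2\ge\langle f_A,f_B\rangle\ge c. \tag{16}$$

For the second bound in (15), use $f_A$ as a trial function. Flipping $\sigma_x$ cannot change $f_A$ if $A\setminus\{x\}$ contains a cross of one sign. Such a cross exists whenever $A\setminus\{x\}$ contains an open FK cross.

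If there is no such open cross, then after closing the edges at $x$, a dual path crosses $A$. The part of this path before or after the dual square around $x$ is dual-open and has diameter at least $L$. It can start at $O(L^2)$ points.

The dual model has coupling $\beta^*\le\beta_c$, and $\beta-\beta^*\ge1/\xi$. For $\beta>\beta_c$, apply (6) in dual boxes of radius $\lfloor L/2\rfloor$ around the starting points. The probability of such a path is then at most $CL^3e^{-L/(2\xi)}$. Summing over $x\in A$ gives $\mathcal E(f_A)\le CL^5e^{-L/(2\xi)}$, and (16) gives the second bound. At $\beta=\beta_c$, that bound is weaker than the first.

The first bound in (15) is a version of the inequality $z\ge2$ of Masaoka, Soejima and Watanabe [16]. We derive the form needed here, using the method of [17].

Projections $\Pi_x$ at non-adjacent sites commute. Let $\Pi_e$ and $\Pi_o$ be their products over the even and odd sublattices. Take $f$ of mean zero with $\Pi_ef=f$. Decompose it orthogonally as $f=\sum_If_I$, where $I$ ranges over sets of odd sites and

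$$f_I=\prod_{y\in I}(1-\Pi_y)\prod_{y\text{ odd},\,y\notin I}\Pi_y\,f.$$

Put $\psi=\Pi_of=f_\emptyset$. For even $x$, let $\mathcal N_x$ be its set of neighbours. The sum $\sum_{I\subset\mathcal N_x}f_I$ is obtained from $f$ by projections that commute with $\Pi_x$, so $1-\Pi_x$ annihilates it. Hence

$$\|(1-\Pi_x)\psi\|^2\le\sum_{\emptyset\ne I\subset\mathcal N_x}\|f_I\|^2.$$

Each nonempty $I$ occurs for at most four sites $x$, and odd sites contribute nothing to $\mathcal E(\psi)$. Thus

$$\gamma\|\psi\|^2\le\mathcal E(\psi)\le4(\|f\|^2-\|\psi\|^2).$$

On functions of mean zero, the operator $Q=\Pi_e\Pi_o\Pi_e$ therefore has spectrum in $[0,\lambda]$, where $\lambda=(1+\gamma/4)^{-1}$.

Each sublattice projection enlarges the set of spins on which a function depends by at most one lattice step. So $Q^jf_B$ is obtained from $f_B$ by projections $\Pi_x$ with $x$ within distance $2j$ of $B$. For $j\le L-1$, all of these leave $f_A$ unchanged. Hence $\langle f_A,Q^jf_B\rangle=\langle f_A,f_B\rangle$ for these $j$.

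Apply this to the polynomial $T_{L-1}(2Q/\lambda-1)$, where $T_k$ is the Chebyshev polynomial. This operator has norm at most $1$ on functions of mean zero, so

$$T_{L-1}(1+\gamma/2)\,\langle f_A,f_B\rangle\le1.$$

Since $T_k(1+y)\ge1+k^2y$ for $y\ge0$, Eq. (16) gives $\gamma\le C/L^2$. This completes the proof of (15).

It remains to choose $L$ in (14). The choice $L=\lceil t^{1/4}\rceil+1$ gives $\Gamma(t)\ge e^{-C\sqrt t}$. This suffices when $t<\xi$, because then $\sqrt t\le3\xi^2(\log t)^2$.

When $t\ge\xi$, we may also take $L=\lceil K(1+\xi\log t)\rceil\le2Kt^2$. For a large universal $K$, Eq. (15) gives $\gamma t\le1$. Then $\Gamma(t)\ge c\exp[-C\xi^2(\log t)^2]$. The lower bound in (1) is thus proved for all $p$, and Result 1 is complete.

These estimates also identify what fixes the stretching exponent. Let $N(t)$ be the least integer $n$ with $n\tau^0(n)\ge t$. Use (14) with the slowest cluster of at most $N(t)$ sites, and (12) with $n=N(t)-1$. For $p<p_c$, this gives

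$$e^{-CN(t)}\le M(t)\le Ce^{-cN(t)}.$$

If $\tau^0(n)=n^{z/2+o(1)}$ at $\beta_c$, the stretching exponent is therefore $2/(2+z)$. This is Bray's formula [4], with $z$ defined by the slowest cluster.

## 6. Densities above the Percolation Threshold

Consider now an arbitrary $p<1$. We first verify the criterion for (2), using a standard concavity argument [18].

Assign each bond to its left or lower endpoint. The bonds of $\eta$ are among those assigned to occupied sites. The two bonds assigned to a site are then present together with probability $p$. This is dominated by independent bond percolation with density $\sqrt p$.

As a function of $u=\tanh J$ for the coupling $J$ on a single bond, the magnetization has the form $(\alpha+\alpha'u)/(1+\alpha''u)$. By Griffiths' inequalities, it is increasing and $\alpha''\ge0$, so it is concave. Apply Jensen's inequality one bond at a time. It bounds $\mathbb Em_k$ by the pure value at $\tanh\beta'=\sqrt p\tanh\beta_1$. If $\beta'<\beta_c$, Eq. (6) gives (2).

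Now assume (2). By monotonicity, it holds with the same constants for all $\beta\le\beta_1$. We may suppose that $F$ is large, since otherwise (3) is trivial.

Put $L=\lceil F\rceil$ and $V=\eta\cap\Lambda_{L-1}$. Freezing the spins on $\partial\Lambda_L$ up can only increase the magnetization at the origin. It produces nonnegative fields on $V$, so the all-up state is still a ground state. Therefore

$$P_t\sigma_0(+)\le m_L+2^{2L^2}e^{-t/\tau(V)}. \tag{17}$$

Let $\ell=\lceil K\log L\rceil$. Cover $\Lambda_L$ by the tiles $z+\Lambda_\ell$, with $z\in2\ell\mathbb Z^2$, that meet it. There are at most $L^2$ of them. For a large constant $K$, a union bound and (2) give

$$\mathbb E\,X_\ell(\eta,z)\le|\Lambda_\ell|\,\mathbb Em_{4\ell}\le\tfrac12L^{-5}.$$

Call a tile *bad* if $X_\ell(\eta,z)>1/(2L^2)$, and *good* otherwise. A tile is bad with probability at most $L^{-3}$. The sum of $X_\ell(\eta,z)$ over good tiles is at most $1/2$.

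The tiles split into $36$ classes, according to $z$ modulo $12\ell$, and tiles within a class are independent. So, for any integer $k\ge1$, there are fewer than $36k$ bad tiles except with probability at most $36L^{-k}$. Assume that this is the case, and let $R$ be the union of the bad tiles. Distances below are in the supremum norm.

We first separate the bad tiles from the rest. Put $A=V\cap R$, and let $B$ be the set of sites of $V$ at distance more than $13\ell$ from $R$. A path from $A$ to $B$ visits a site at distance exactly $7\ell$ from $R$. That site lies in a good tile, whose box $z+\Lambda_{5\ell}$ meets neither $A$ nor $B$. The comparison property gives $q\ge1/2$, so (9) yields

$$\tau(V)\le8\max\{\tau(V\setminus A),\ \tau(V\setminus B)\}.$$

This is also true, trivially, if $A$ or $B$ is empty. Note that $|V\setminus B|\le Ck\ell^2$.

Next take any subset of $V\setminus A$ with at least $1024\ell^2$ sites, and cut it as in (10) with $r=2\ell$. A crossing path meets the central line in a good tile, whose box lies in the interior of the strip. Again $q\ge1/2$. Each reduction of the size by a factor $7/8$ thus costs at most a factor $8$ in (9). Since $|V|\le4L^2$, iteration gives

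$$\tau(V\setminus A)\le CL^{32}\,\tau_\beta(1024\ell^2).$$

Altogether, $\tau(V)\le CL^{32}\tau_\beta(C_1k\ell^2)$ for some constant $C_1$.

Choose $k=\lfloor\delta F/(C_1\ell^2)\rfloor$, which is at least $1$ for large $F$. By (13) and our choice of $a$,

$$\tau(V)\le Ct^{32a+a\kappa+1/4}=C\sqrt t.$$

Since $L^2\le4t^{2a}$, the last term of (17) is then at most $Ce^{-F}$. Averaging over the disorder gives

$$M(t)\le Ce^{-cF}+36L^{-k}\le C\exp[-cF/\log F].$$

This proves Result 2.

Three things are left open. The exponent $a$ is small, and I have not shown that a single stretching exponent exists. The logarithm in (3) is presumably unnecessary: at a fixed temperature below $T_G$, the bounds of [5, 6] have no such loss as $t\to\infty$, and the gain in (3) is its uniformity in temperature. Finally, the proofs are two-dimensional, and an extension to three dimensions would need, in particular, a substitute for (5).

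## References

1. D. Dhar, *Percolation systems away from the critical point*, arXiv:cond-mat/0108280.
2. D. Dhar, in *Stochastic Processes: Formalism and Applications*, Lecture Notes in Physics **184** (Springer, 1983), p. 300; D. Dhar, M. Randeria and J. P. Sethna, Europhys. Lett. **5** (1988) 485.
3. H. Takano and S. Miyashita, J. Phys. Soc. Japan **64** (1995) 3688; S. Jain, arXiv:cond-mat/9505044.
4. A. J. Bray, Phys. Rev. Lett. **60** (1988) 720. For a review, see T. Vojta, arXiv:cond-mat/0602312.
5. F. Cesi, C. Maes and F. Martinelli, Commun. Math. Phys. **188** (1997) 135; **189** (1997) 323.
6. K. S. Alexander, F. Cesi, L. Chayes, C. Maes and F. Martinelli, J. Stat. Phys. **92** (1998) 337.
7. E. Lubetzky and A. Sly, Commun. Math. Phys. **313** (2012) 815.
8. F. Martinelli, *Lectures on Glauber dynamics for discrete spin models*, in Lecture Notes in Mathematics **1717** (Springer, 1999).
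9. G. Grimmett, *The Random-Cluster Model* (Springer, 2006); *Percolation*, 2nd ed. (Springer, 1999).
10. H. Duminil-Copin, C. Garban and G. Pete, Commun. Math. Phys. **326** (2014) 1; arXiv:1111.0144.
11. J. Ding, J. Song and R. Sun, Probab. Theory Relat. Fields **186** (2023) 477; arXiv:2107.09243.
12. R. Bauerschmidt and B. Dagallier, *Log-Sobolev inequality for near critical Ising models*, arXiv:2202.02301.
13. B. Simon, Commun. Math. Phys. **77** (1980) 111; E. H. Lieb, ibid., 127.
14. B. M. McCoy and T. T. Wu, *The Two-Dimensional Ising Model* (Harvard University Press, 1973).
15. W. Hoeffding, Ann. Math. Stat. **19** (1948) 293. For related bounds on functions that share few variables, see D. Gavinsky, S. Lovett, M. Saks and S. Srinivasan, Random Struct. Algorithms **47** (2015) 99.
16. R. Masaoka, T. Soejima and H. Watanabe, *Rigorous lower bound of the dynamical critical exponent of the Ising model*, arXiv:2502.09908.
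17. A. Anshu, I. Arad and T. Vidick, Phys. Rev. B **93** (2016) 205142; D. Gosset and Y. Huang, Phys. Rev. Lett. **116** (2016) 097202.
18. T. K. Bergstresser, J. Phys. C **10** (1977) 3831.
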